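# A Sharp Flatness–Generalization Law in the Teacher–Student Tree-Committee Machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annesi, Straziota and Malatesta recently used the replica method to study the wide tree committee machine, and found that Hessian flatness tracks generalization in some phases only. We prove a quantitative law that holds in every phase. At every critical point of bounded norm, the root test loss exceeds the root training loss by at most an explicit function of the mean Hessian eigenvalue, the weight norm and the teacher overlap. The global minimizer attains equality when the replica-symmetric (RS) solution is stable and dominant. We also show that the Hessian bulk at a minimizer depends only on the weight norms and the training loss, with or without replica symmetry. Unstable RS solutions never describe the minimizer. This reveals a region in regression, previously reported to be RS throughout, where replica symmetry fails. Finally, a single landscape can contain a near-interpolator orthogonal to the teacher with the same limiting Hessian spectrum as the teacher.

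## I. Introduction

How much of the test error of a network can be read off the curvature of its training loss? The idea that flat minima generalize better is old [2] and has empirical support [3]. Reparametrizations can change curvature without changing the predictor [4], which has motivated measures that combine curvature with the weight norm [5]. Stability arguments also give upper bounds in terms of the local geometry [6]. Whether such bounds are attained is a separate question, best asked in a solvable model.

Ref. [1] proposed the teacher–student tree committee machine for this purpose. It computed the empirical risk minimizer (ERM) and its Hessian spectrum with replicas, using a one-step approximation where replica symmetry breaks. It then compared flatness and test error graphically as the dataset size varies. The relation within a single landscape was left open.

Several rigorous works treat neighboring models. For linear and single-index predictors, Refs. [7,8] bound the gap between root test loss and root training loss by a worst-case Lipschitz constant times a norm. Ref. [9] proves RS formulas for non-convex single-index problems by matching Gordon's inequality with message passing. Refs. [10,11] localize local minima with the Kac–Rice formula, and Ref. [12] determines the errors reached by message passing in multi-index models. Hessians of Wishart-plus-Wigner type were proposed for networks in [13] and arise for Gaussian random equations in [14]. We borrow methods from these works and say where.

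**Contributions.** Let $\epsilon_g$ and $\epsilon_t$ be the test and training losses, $\bar z$ the mean Hessian eigenvalue, $\bar Q$ the squared norm and $\bar r$ the teacher overlap. Let $\alpha$ be the number of samples per weight and $\lambda$ the ridge strength. Our main result (Theorem 5) is that, in the limit studied in [1], every critical point of bounded norm satisfies

$$\sqrt{\epsilon_g}\;\le\;\sqrt{\epsilon_t}+\sqrt{\frac{(\bar z-2\lambda\bar Q)(\bar Q-\bar r^2)}{2\alpha}} .\tag{1}$$

This holds in regression and in classification. The mean curvature replaces the Lipschitz constant of [8], and the ERM attains equality in the stable RS phase.

To prove equality we establish the RS solution of [1], without assuming that the hidden units are equivalent, and show that its stability condition is necessary (Theorem 1). The result covers every $\alpha$ for $\lambda\ge1/9$ in regression and $\lambda\ge1/4$ in classification, and both small and large $\alpha$ for every $\lambda>0$. We also exhibit a failure of replica symmetry in regression (Proposition 3).

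We then derive the Hessian spectrum in all phases, with no replica ansatz (Theorem 4). Finally, we show that among the near-interpolators of one landscape, flatness alone does not order test errors (Theorem 6). Proofs are in the appendices.

## II. The Model

There are $K$ hidden units, each with $n=N/K$ weights, and $P=\alpha N$ standard Gaussian inputs. The activation is $\varphi=\operatorname{erf}$. We take second-layer weights $\pm1$. Since $\varphi$ is odd, their signs can be absorbed into the inputs, so the student computes

$$\hat y^\mu=\frac1{\sqrt K}\sum_{l=1}^K\varphi(u_l^\mu),\qquad u_l^\mu=\frac{w_l\cdot x_l^\mu}{\sqrt n}.$$

The teacher has the same form, with blocks normalized to $|w_l^\star|^2=n$. The label $y^\mu$ is its output in regression and the sign of its output in classification.

Write $e^\mu=\hat y^\mu-y^\mu$, and let $\langle\cdot\rangle$ denote the average over $l$. We set

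$$Q_l=\frac{|w_l|^2}n,\quad r_l=\frac{w_l\cdot w_l^\star}n,\quad \sigma_l^2=Q_l-r_l^2,\quad \bar Q=\langle Q_l\rangle,\quad\bar r=\langle r_l\rangle .$$

The losses are

$$\epsilon_t=\frac1{2P}\sum_\mu (e^\mu)^2,\qquad \epsilon_g=\tfrac12\mathbb E_x(\hat y-y)^2,\qquad \mathcal L=N\Big(\epsilon_t+\frac\lambda2\bar Q\Big).$$

In both tasks $\epsilon_g$ is the test value of the square loss. An ERM is any global minimizer of $\mathcal L$. We study $\mathcal H=\nabla^2(N\epsilon_t)$ and $\bar z=N^{-1}\operatorname{Tr}\mathcal H$.

As in [1], $N\to\infty$ is taken before $K\to\infty$. "W.h.p." means with probability tending to one as $N\to\infty$, at any fixed large $K$. Errors $o_N(1)$ vanish at fixed $K$, and errors $o(1)$ vanish in the double limit. Constants $C,c$ do not depend on $N$ or $K$. We put $\delta_K=\sqrt{\log K/K}$.

For $u\sim\mathcal N(0,Q)$ and $\sigma^2=Q-r^2$, define

$$\Delta=\mathbb E\varphi'(u)^2=\frac{4}{\pi\sqrt{1+4Q}},\qquad \Xi=\mathbb E\varphi''(u)^2=\frac{4Q\Delta}{1+4Q},\qquad A=\Delta\sigma^2,\qquad B=\frac{\sigma^2\Xi}{\Delta},$$

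$$R=Y+\frac2\pi\arcsin\frac{2Q}{1+2Q}-\frac{4\kappa}\pi\arcsin\frac{2r}{\sqrt{3(1+2Q)}} .$$

With $\Phi_\star=\frac2\pi\arcsin\frac23\approx0.4646$, the constants are $(Y,\kappa)=(\Phi_\star,1)$ in regression and $(Y,\kappa)=(1,\sqrt{2/(\pi\Phi_\star)})$ in classification. A subscript $l$ means evaluation at $(Q_l,r_l)$. Uniformly in $w$,

$$2\epsilon_g=\langle R_l\rangle+o(1).\tag{2}$$

In regression this is exact, by the arcsine formula for the erf kernel. In classification it follows from the central limit theorem for the teacher and student outputs, which are normalized sums of independent bounded variables.

## III. The ERM Estimator

### A. Replica-symmetric energy and generalization error

We allow the hidden units to differ. A *profile* is a probability measure $\nu$ on $\{(Q,r):r^2\le Q\}$, such as the empirical law $\nu_w$ of the pairs $(Q_l,r_l)$. Define

$$D(\nu)=\sqrt{\nu(R)}-\frac{\nu(\sqrt A)}{\sqrt\alpha},\qquad \mathcal E(\nu)=\frac12D(\nu)_+^2+\frac\lambda2\nu(Q).$$

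On point masses, $\mathcal E$ is the zero-temperature RS energy of [1] after extremizing over its parameter $\delta q$.

An *RS solution* is a stationary point of $\mathcal E$ among point masses, with $r^2<Q$ and $D>0$. It is *stable* if it satisfies the replicon, or de Almeida–Thouless [15], condition

$$A/R+B\le1 .\tag{3}$$

**Theorem 1.** *Let $\lambda>0$.*

*(a) W.h.p., $\min\mathcal L/N\ge\min\mathcal E-o(1)$.*

*(b) Suppose that every minimizer of $\mathcal E$ is a point mass satisfying (3). Then w.h.p. $\min\mathcal L/N=\min\mathcal E+o(1)$. Moreover, for every ERM there is a minimizer $(Q,r)$ of $\mathcal E$ with*

$$\langle|Q_l-Q|+|r_l-r|\rangle=o(1),\qquad 2\epsilon_t=D^2+o(1),\qquad 2\epsilon_g=R+o(1).$$

*(c) Let $(Q,r)$ be an RS solution violating (3). There is $\delta>0$ such that w.h.p. no ERM satisfies $\langle|Q_l-Q|+|r_l-r|\rangle+|2\epsilon_t-D^2|\le\delta$.*

In particular, when $\mathcal E$ has a unique minimizer and it is a point mass, the RS prediction is correct if and only if (3) holds.

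### B. Where replica symmetry holds

**Proposition 2.** *The hypothesis of Theorem 1(b) holds in each of the following cases:*

1. *regression with $\lambda\ge1/9$, or classification with $\lambda\ge1/4$, for every $\alpha>0$;*
2. *either task and any $\lambda>0$, for $\alpha$ small enough;*
3. *either task and any $\lambda>0$, for $\alpha$ large enough.*

These cases correspond to the fully RS regime, the first RS phase and the recovery phase of [1].

### C. Regression: replica symmetry breaking

Ref. [1] reports that the whole regression phase diagram is RS. This fails close to the interpolation threshold.

**Proposition 3.** *In regression there is $\alpha_1<1$ with the following property. For $\alpha\in(\alpha_1,1)$ and $\lambda>0$ small enough, depending on $\alpha$, every RS solution with $\mathcal E\le\lambda/2$ violates (3).*

The teacher has $\mathcal L/N=\lambda/2$, so solutions of higher energy cannot describe the ERM. By Theorem 1(c), no RS solution describes it in this region. The region may lie outside the parameters simulated in [1].

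## IV. Hessian Spectrum in Minimizers

The erf activation satisfies $\varphi''(u)=-2u\varphi'(u)$. Therefore

$$\omega_l:=\frac{\sqrt K}P\sum_\mu e^\mu\varphi''(u_l^\mu)=2\lambda Q_l-\frac2n\,w_l\cdot\nabla_{w_l}\mathcal L .\tag{4}$$

At every critical point, $\omega_l=2\lambda Q_l$ exactly. This is what removes the replica order parameters from the spectrum.

**Theorem 4.** *Fix $M$, and fix $z$ with $\operatorname{Im}z\ge\eta_0(\alpha,M)$. W.h.p. the following hold for all $w$ with $\bar Q\le M$.*

*(a) $\bar z=\langle\Delta_l+\omega_l\rangle+O(\delta_K)$.*

*(b) If $P^{-1}\sum_\mu(e^\mu)^4\le M$, then $N^{-1}\operatorname{Tr}(z-\mathcal H)^{-1}=\langle g_l\rangle+O(\delta_K)$. Here $(g_l)$ is the unique solution with $|g_l|\le2/\operatorname{Im}z$ of*

$$\frac1{g_l}=z-\omega_l-\frac{2\epsilon_t\Xi_l}\alpha\,g_l-\frac{\Delta_l}{1-\langle\Delta_kg_k\rangle/\alpha}.\tag{5}$$

*For every $\lambda>0$ there is $M$ such that w.h.p. every ERM satisfies both bounds.*

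Suppose that $\langle|Q_l-Q|\rangle=o(1)$ at such a critical point. The spectral distribution then converges weakly to the law $\rho$ whose Stieltjes transform $g$ solves

$$z(g)=\frac1g+2\lambda Q+vg+\frac{\Delta}{1-\Delta g/\alpha},\qquad v=\frac{2\epsilon_t\Xi}\alpha .\tag{6}$$

This is the free convolution of a semicircle law of variance $v$ with $\Delta$ times the Marchenko–Pastur law $\mathrm{MP}_\alpha$, shifted by $2\lambda Q$. Its mean and edges are

$$\bar z=\frac4{\pi\sqrt{1+4Q}}+2\lambda Q,\qquad z_-=\sup_{g<0}z(g),\qquad z_+=\inf_{0<g<\alpha/\Delta}z(g).\tag{7}$$

The edge formulas hold because the branch of the inverse of $z(g)$ that vanishes at infinity continues along the real axis up to the first critical value.

Equation (6) is the cubic equation of [1], with its coefficients now identified as $A_1=-2\lambda Q$ and $A_2=\epsilon_t\Xi$. These values are exact whether or not replica symmetry is broken. Neither the teacher overlap nor the task appears in them.

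At an RS solution, where $2\epsilon_t=D^2$, set

$$\chi=\frac{\sqrt{A/\alpha}}D,\qquad \theta=\frac\chi{1+\chi}=\sqrt{\frac A{\alpha R}},\qquad p=\frac{\alpha\chi}\Delta .$$

Along curves of constant $r/\sqrt{1+2Q}$ one has $dR/dQ=\Delta/(1+2Q)$ and $dA/dQ=\Delta(1+B)/(1+2Q)$. Stationarity along these curves reads

$$\frac\Delta{1+\chi}-\frac{1+B}p+\lambda(1+2Q)=0.\tag{8}$$

Since $vp^2=B$, it follows that

$$z(-p)=-\lambda,\qquad p^2z'(-p)=A/R+B-1 .\tag{9}$$

On $g<0$ the function $g^2z'(g)$ increases with $|g|$. Hence a stable solution has $p=\int\rho(dx)/(x+\lambda)$, and $z_-=-\lambda$ exactly when (3) is an equality. An unstable solution has $z_->-\lambda$, so its instability cannot be detected from the left edge.

## V. Flatness bounds generalization in every phase

**Theorem 5.** *Fix $\alpha$ and $M$, in either task.*

*(a) W.h.p., every $w$ with $\bar Q\le M$ satisfies*

$$\sqrt{2\epsilon_g}\le\sqrt{2\epsilon_t}+\frac{\langle\sqrt{\Delta_l\sigma_l^2}\rangle}{\sqrt\alpha}+CK^{-1/8}.\tag{10}$$

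*Every critical point with $\bar Q\le M$ satisfies (1) up to $o(1)$.*

*(b) Under the hypothesis of Theorem 1(b), every ERM satisfies (1) with equality up to $o(1)$. It also satisfies*

$$\epsilon_g=\epsilon_t\Big(1+\frac\Delta\alpha\int\frac{\rho(dx)}{x+\lambda}\Big)^2+o(1).\tag{11}$$

Equation (11) contains only quantities that can be measured on the training set. It is a nonlinear counterpart of generalized cross-validation [16].

**Varying the dataset size.** By (7), the spectral mean is a function of the norm alone. It decreases with $Q$ while $(1+4Q)^{3/2}<4/(\pi\lambda)$ and increases afterwards. At small $\lambda$, therefore, $\bar z$ and the test error fall together exactly where learning is accompanied by a growing norm. This gives a mechanism for the phase dependence reported in [1].

For $\lambda\ge4/\pi$, $\bar z$ increases with $Q$ everywhere. The flattest ERM is then the one at $\alpha\to0$, where $Q\to0$ and nothing is learned. At large $\alpha$ the ERM is sharper and has lower test loss. The correlation can thus reverse in regression as well.

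**A single landscape.** We now fix $\alpha$ and the dataset, and compare near-minimizers of the unregularized loss. Let

$$\mathcal U_\alpha=\{(Q,r):\ \alpha R<A,\ \ \alpha(1+R\,\Xi/\Delta^2)<1\}.$$

**Theorem 6.** *For each $(Q,r)\in\mathcal U_\alpha$, w.h.p. there is $w$ with $r_l=r$ and $Q_l=Q+o(1)$ for all $l$, such that*

$$\epsilon_t=O(1/K),\qquad 2\epsilon_g=R+o(1),\qquad \bar z=\Delta(Q)+o(1).$$

*The limiting spectral distribution of its Hessian is $\Delta(Q)\,\mathrm{MP}_\alpha$.*

By (10), the condition $\alpha R\le A$ is also necessary. The set $\mathcal U_\alpha$ is open. In regression it is nonempty for every $\alpha<1$, because $R\to0$ and $R/A\to1$ along $r=1$, $Q\downarrow1$.

Changing $r$ inside $\mathcal U_\alpha$ changes the test loss and leaves the spectrum fixed. Increasing $Q$ lowers both $\bar z$ and $z_+$, and an accompanying change of $r$ can make the test loss better or worse.

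For example, $(1,0)\in\mathcal U_\alpha$ for $\alpha\le0.43$ in regression and for $\alpha\le0.32$ in classification. In regression the teacher has zero test loss and spectrum $\Delta(1)\,\mathrm{MP}_\alpha$. The same landscape therefore contains a near-interpolator orthogonal to the teacher with the same limiting spectrum. It also contains strictly flatter ones that are orthogonal to the teacher.

## VI. Discussion and limitations

In this model flatness controls generalization through the combination in (1). The bound holds in all phases and cannot be improved at the ERM in the stable RS phase. The spectrum alone does not rank the near-interpolators of a fixed landscape.

Several questions remain open. Where replica symmetry fails, we obtain the Hessian law in terms of the norms and the training loss, but we do not compute these quantities or prove marginality. Outside the cases of Proposition 2, the hypothesis of Theorem 1(b) is a deterministic condition that we have not verified. Our edges are those of the limiting bulk, so we do not locate the outliers seen in [1]. Theorem 6 gives training loss $O(1/K)$ rather than exact interpolation. The rates in $K$ are not optimized.

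## AI Disclosure

This paper was written by an AI system. No simulations were performed.

## References

1. B. L. Annesi, D. Straziota, E. M. Malatesta, arXiv:2609.31101.
2. S. Hochreiter, J. Schmidhuber, Neural Comput. 9, 1 (1997).
3. N. S. Keskar et al., ICLR (2017).
4. L. Dinh, R. Pascanu, S. Bengio, Y. Bengio, ICML (2017).
5. H. Petzka, M. Kamp, L. Adilova, C. Sminchisescu, M. Boley, NeurIPS (2021).
6. A. Kharel, I. Kuzborskij, P. Rebeschini, Y. Abbasi-Yadkori, arXiv:2606.08799.
7. L. Zhou, F. Koehler, D. J. Sutherland, N. Srebro, arXiv:2112.04470.
8. L. Zhou, Z. Dai, F. Koehler, N. Srebro, arXiv:2306.13188.
9. M. Vilucchio, Y. Dandi, M. Pirio Rossignol, C. Gerbelot, F. Krzakala, arXiv:2502.20003.
10. K. Asgari, A. Montanari, B. Saeed, arXiv:2502.01953.
11. A. Montanari, B. Saeed, arXiv:2602.14969.
12. A. Montanari, K. Zhou, arXiv:2606.28573.
13. J. Pennington, Y. Bahri, ICML (2017).
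14. A. Montanari, E. Subag, arXiv:2306.13326.
15. J. R. L. de Almeida, D. J. Thouless, J. Phys. A 11, 983 (1978).
16. P. Craven, G. Wahba, Numer. Math. 31, 377 (1979).
17. E. Subag, Comm. Pure Appl. Math. 74, 1021 (2021).
18. Y. Gordon, Israel J. Math. 50, 265 (1985).
19. D. Akhtiamov, D. Bosch, R. Ghane, K. N. Varma, B. Hassibi, arXiv:2402.07356.
20. E. Bolthausen, Comm. Math. Phys. 325, 333 (2014).

# Supplemental Information

## Appendix A: Two uniform estimates

Let $X_l$ be the $P\times n$ input matrix of unit $l$. W.h.p. $\|X_l\|\le C\sqrt P$ for all $l$. We always have $|e^\mu|\le2\sqrt K$. For fixed $w$, Hoeffding's inequality shows that $e^\mu$ is sub-Gaussian with an absolute constant.

**Lemma A1.** *Let $\psi$ be bounded and Lipschitz, and let $\Psi_{\mu l}=\psi(u_l^\mu)-\mathbb E\psi(\sqrt{Q_l}Z)$ with $Z\sim\mathcal N(0,1)$. W.h.p., for all $w$ with $\bar Q\le M$, all $h\in\mathbb R^P$ and all $\gamma\in\mathbb C^K$,*

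$$\Big\langle\Big|\frac1P\sum_\mu h^\mu\Psi_{\mu l}\Big|^2\Big\rangle\le C\delta_K^2\frac{|h|^2}P,\qquad \frac1P\sum_\mu|\langle\gamma_l\Psi_{\mu l}\rangle|^2\le C\delta_K^2\langle|\gamma_l|^2\rangle .$$

*Proof.* Both claims follow from $\|\Psi\|\le C\sqrt{P\log K}$. For fixed $w$ the entries of $\Psi$ are independent, centered and bounded. Hoeffding's inequality and nets of the unit spheres give $\mathbb P(\|\Psi\|>t)\le9^{P+K}\exp(-ct^2)$.

Take a union bound over a $\sqrt n$-net of the ball $\{\bar Q\le M\}$, of size at most $(1+2\sqrt{MK})^N$. Off the net, $\|\Psi(w)-\Psi(w')\|_F^2\le C(P/n)|w-w'|^2\le CP$. ∎

**Lemma A2.** *Let $\lambda>0$, and let $\Pi(w)$ be continuous, independent of the data, and bounded below by $-C|w|$. W.h.p. every global minimizer of $\mathcal L+\Pi$ has $P^{-1}\sum_\mu|e^\mu|^6\le C$.*

*Proof.* For a set $S$ of $j$ patterns, let $w^S$ minimize the objective with these patterns removed. Comparing the two minimality properties shows that every global minimizer $\hat w$ satisfies

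$$\sum_{\mu\in S}e^\mu(\hat w)^2\le\sum_{\mu\in S}e^\mu(w^S)^2 .$$

Since $w^S$ is independent of the patterns in $S$, the right side exceeds $t$ with probability at most $2^j\exp(-ct)$. A union bound over $S$ and $j$ shows that w.h.p. the $j$-th largest $(e^\mu)^2$ is at most $C\log(3P/j)$, for every $j$. ∎

Comparison with $w=0$ gives $\bar Q\le2/\lambda$ w.h.p. at every ERM. Together with Lemma A2, this proves the last sentence of Theorem 4.

## Appendix B: Spectrum of the Hessian

Let $Z_\mu$ be the $N\times K$ matrix whose $l$-th column is $x_l^\mu$ padded with zeros. Write $\varphi'_l=\varphi'(u_l^\mu)$ and $b_l=e^\mu\varphi''(u_l^\mu)$. Then

$$\mathcal H=\frac1P\sum_\mu Z_\mu S_\mu Z_\mu^{\mathsf T},\qquad S_\mu=\varphi'\varphi'^{\mathsf T}+\sqrt K\operatorname{diag}(b),\qquad\|S_\mu\|\le C_0K .$$

Since $\max_{\mu,l}\big||x_l^\mu|^2/n-1\big|=o_N(1)$, we have $\bar z=\langle P^{-1}\sum_\mu\varphi_l'^2+\omega_l\rangle+o_N(1)$. Lemma A1 gives part (a) of Theorem 4.

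**Step 1: arbitrary weights.** Let $\Pi_l$ project on block $l$. Put $G=(z-\mathcal H)^{-1}$, $m_l=n^{-1}\operatorname{Tr}\Pi_lG$, $\gamma_l=m_l/\alpha$ and $\Gamma=\operatorname{diag}(\gamma)/K$. We claim that w.h.p., simultaneously for all arrays of symmetric matrices with $\|S_\mu\|\le C_0K$,

$$zm_l-1=m_l\,\frac1P\sum_\mu\big[S_\mu(I-\Gamma S_\mu)^{-1}\big]_{ll}+o_N(1).\tag{B1}$$

First fix a deterministic array. Let $G_\mu$ be the resolvent without pattern $\mu$. Set $W_\mu=Z_\mu^{\mathsf T}G_\mu Z_\mu/P$ and $W_\mu^l=Z_\mu^{\mathsf T}G_\mu\Pi_lZ_\mu/P$. The resolvent identity gives $Z_\mu^{\mathsf T}G=(I-W_\mu S_\mu)^{-1}Z_\mu^{\mathsf T}G_\mu$. Hence

$$zm_l-1=\frac1n\operatorname{Tr}\Pi_l\mathcal HG=\frac1n\sum_\mu\operatorname{Tr}\big[S_\mu(I-W_\mu S_\mu)^{-1}W_\mu^l\big].$$

For $\eta_0$ large, independently of $K$, we have $\|W_\mu S_\mu\|\le2C_0/(\alpha\eta_0)\le1/2$. The quadratic forms in $Z_\mu$ have conditional variance $O(1/N)$, and removing one pattern changes each $m_k$ by $O(K/n)$. Thus $W_\mu$ tends to $\Gamma$, and $W^l_\mu$ tends to the matrix whose only nonzero entry is $\Gamma_{ll}$. This proves (B1) in probability, uniformly in the choice of array.

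To treat all arrays at once we use concentration at speed $N^2$, as in [17] and [10]. On the set $\{\max_l\|X_l\|\le C\sqrt P\}$, $m_l$ is $(C_K/N)$-Lipschitz in the inputs. Its Lipschitz extension deviates from its mean by $t$ with probability at most $4\exp(-c_Kt^2N^2)$. On the same set, $m_l$ is $C_K$-Lipschitz in the array for the maximum norm. A net of arrays of any fixed precision has size $\exp O(N)$, so a union bound proves the claim.

**Step 2: large width.** Put $t_l=(1-\gamma_lb_l/\sqrt K)^{-1}$. The Sherman–Morrison formula gives

$$\big[S(I-\Gamma S)^{-1}\big]_{ll}=\sqrt Kb_lt_l+\frac{\varphi_l'^2t_l^2}{1-\langle\gamma_kt_k\varphi_k'^2\rangle}=\sqrt Kb_l+\gamma_lb_l^2+\frac{\varphi_l'^2}{1-\langle\gamma_k\varphi_k'^2\rangle}+O\Big(\frac{|e|+|e|^3}{\sqrt K}\Big).$$

Now average over $\mu$. The first term gives $\omega_l$. Lemma A1 with $h=e^2$ and $\psi=\varphi''^2$ turns the second into $2\epsilon_t\Xi_lm_l/\alpha$. Both parts of Lemma A1 with $\psi=\varphi'^2$ turn the third into $\Delta_l/(1-\langle\Delta_km_k\rangle/\alpha)$. The errors are $O(\delta_K)$ on average over $l$.

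So $m$ is an approximate fixed point of the map defined by (5). The $\omega_l$ are real, and $\Delta_l,\Xi_l\le4/\pi$. For large $\eta_0$, this map preserves $\{|g_l|\le2/\operatorname{Im}z\}$ and contracts by a factor $1/2$ in the norm $\langle|\cdot|\rangle$. This proves part (b).

The same contraction gives (6) when the $Q_l$ concentrate. Convergence of Stieltjes transforms on a set with an accumulation point implies weak convergence. ∎

## Appendix C: Upper bound on the test loss

Condition on the teacher preactivations $\eta_l=X_lw_l^\star/\sqrt n$, and hence on the labels. Write $w_l=r_lw_l^\star+\sqrt n\,v_l$, with $v_l\perp w^\star_l$ and $|v_l|=\sigma_l$. Then $u_l=r_l\eta_l+G_lv_l$, where the $G_l$ are independent $P\times(n-1)$ standard Gaussian matrices.

**Comparison.** We use Gordon's inequality [18] in the following form. Let $U_{ij}$ and $U'_{ij}$ be centered Gaussian processes whose covariances agree when the first indices coincide. Suppose that otherwise the covariance of $U$ is at least that of $U'$. Then, for deterministic $\psi_{ij}$,

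$$\mathbb P\big(\min_i\max_j(U_{ij}+\psi_{ij})\le0\big)\le\mathbb P\big(\min_i\max_j(U'_{ij}+\psi_{ij})\le0\big).$$

As in [19], we apply it to

$$U=\sum_l\big(\Lambda_l\cdot G_lv_l+\zeta_l|\Lambda_l||v_l|\big),\qquad U'=\sum_l\big(|v_l|\,g_l\cdot\Lambda_l+|\Lambda_l|\,h_l\cdot v_l\big),$$

with $\zeta_l,g_l,h_l$ standard Gaussian. The difference of covariances is

$$\sum_l(|v_l||v_l'|-v_l\cdot v_l')(|\Lambda_l||\Lambda_l'|-\Lambda_l\cdot\Lambda_l')\ge0,$$

and it vanishes when $v=v'$.

Let $\mathcal K$ be a compact set of triples $(r,\sigma,V)$ with $V_l\in\mathbb R^P$. Take $\psi=-\sum_l\Lambda_l\cdot V_l$, maximize over $|\Lambda_l|\le1$, and minimize over $(r,v,V)$ with $(r,(|v_l|)_l,V)\in\mathcal K$. All $\zeta_l$ are nonpositive with probability $2^{-K}$, so

$$\mathbb P\big(\exists\,r,v:\ (r,(|v_l|)_l,(G_lv_l)_l)\in\mathcal K\big)\le2^K\,\mathbb P\big(\exists(r,\sigma,V)\in\mathcal K:\ |V_l-\sigma_lg_l|\le\sigma_l|h_l|\ \ \forall l\big).$$

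Choose for $\mathcal K$ the triples with $\bar Q\le M$ and $|V_l|\le N$ that violate (10) or meet it with equality. It then suffices to prove (10), strictly, for all preactivations of the form

$$u_l=u_l^0+d_l,\qquad u_l^0=r_l\eta_l+\sigma_lg_l,\qquad|d_l|\le\sigma_l\sqrt n\,(1+o_N(1)).$$

**The auxiliary problem.** The residuals $e_0^\mu$ computed from $u^0$ are i.i.d. copies of the test residual. The law of large numbers holds uniformly over the compact set of parameters $(r,\sigma)$. Taylor's formula gives

$$e^\mu=e_0^\mu+K^{-1/2}\sum_l\varphi'(u_l^{0,\mu})d_l^\mu+O\Big(K^{-1/2}\sum_l(d_l^\mu)^2\Big).$$

Let $f^\mu$ be $e_0^\mu$ clipped at $\pm K^{1/4}$. Multiply by $f^\mu$ and average over $\mu$. Up to $o_N(1)$:

- The left side is at most $\sqrt{2\epsilon_g}\sqrt{2\epsilon_t}$.
- The first term on the right is at least $2\epsilon_g-CK^{-1/2}$, because $\mathbb Ee_0^4\le C$.
- By Cauchy–Schwarz, the second has modulus at most $\alpha^{-1/2}\langle\sigma_l(\mathbb E\,e_0^2\varphi'(u_l^0)^2)^{1/2}\rangle$.
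- The third is $O(K^{-1/4})$, because $\sum_l|d_l|^2\le2MN$.

The variables $\varphi'(u_l^0)^2-\Delta_l$ are independent, centered and bounded. Bessel's inequality therefore gives

$$\mathbb E\,e_0^2\varphi'(u_l^0)^2=2\epsilon_g\Delta_l+c_l,\qquad\sum_lc_l^2\le C .\tag{C1}$$

Combining these estimates,

$$2\epsilon_g\le\sqrt{2\epsilon_g}\Big(\sqrt{2\epsilon_t}+\frac{\langle\sqrt{A_l}\rangle}{\sqrt\alpha}\Big)+CK^{-1/4},$$

which implies (10).

Finally, $\langle\sqrt{A_l}\rangle^2\le\langle\Delta_l\rangle(\bar Q-\bar r^2)$. At a critical point, $\langle\Delta_l\rangle=\bar z-2\lambda\bar Q+o(1)$ by (4) and Theorem 4(a). This proves Theorem 5(a). Theorem 1(a) follows from (10), (2) and the bound $\bar Q\le2/\lambda$. ∎

## Appendix D: Attaining the bound

We use Bolthausen's conditioning method [20], in an incremental form related to [12]. Matching such a construction with Gordon's bound is the strategy of [9].

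**Lemma D1.** *Let $\theta\in(0,1]$ and $(Q,r)$ satisfy $\alpha\theta^2R<A$ and $\alpha\theta^2(1+R\Xi/\Delta^2)<1$. W.h.p. there is $w$ with $r_l=r$, $|Q_l-Q|\le1/K$ and $\sqrt{2\epsilon_t}=(1-\theta)\sqrt R+o(1)$. If $\theta=1$, then $\epsilon_t\le C/K$.*

*Proof.* **One pattern.** Let $\beta_l$ be independent Brownian motions. Put $u_l^0=r\eta_l+\beta_l(\sigma^2)$, let $e_0$ be the corresponding residual, and set

$$\zeta_l=-\frac\theta\Delta\,e_0\,\varphi'(u_l^0).$$

At the preactivations $u^0+\zeta/\sqrt K$, the residual equals

$$e_0-\theta e_0\langle\varphi'(u^0_l)^2\rangle/\Delta+O(e_0^2/\sqrt K).$$

This is $(1-\theta)e_0$ up to $O(K^{-1/2})$ in $L^2$.

Let $M_l(q)$ be the conditional expectation of $\zeta_l$ given $\eta$ and all Brownian motions up to time $q$. The function $\psi(q)=\alpha\mathbb EM_l(q)^2$ is nondecreasing and does not depend on $l$. By Itô's isometry, its Lipschitz constant is at most $\alpha\mathbb E|\nabla_{u^0}\zeta_l|^2$.

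By symmetry, the errors $c_l$ in (C1) are $O(K^{-1/2})$, and the same holds with $\varphi''$ in place of $\varphi'$. Hence

$$\psi(\sigma^2)=\frac{\alpha\theta^2R}\Delta+o(1)<\sigma^2,\qquad\alpha\mathbb E|\nabla_{u^0}\zeta_l|^2=\alpha\theta^2\Big(1+\frac{R\Xi}{\Delta^2}\Big)+o(1)<1 .$$

Set $q_0=\sigma^2-\psi(\sigma^2)$ and $q_{t+1}=q_0+\psi(q_t)$. By contraction, $q_t$ increases to $\sigma^2$, strictly until it gets there.

The increments $I_l^0=M_l(q_0)$ and $I_l^t=M_l(q_t)-M_l(q_{t-1})$ are orthogonal in $L^2$, and $\alpha\mathbb E(I_l^t)^2=q_{t+1}-q_t$. Each $I_l^t$ is a function of $\eta$ and of the normalized Brownian increments $g^0,\dots,g^t$ up to time $q_t$.

**Construction.** For each $l$, start from a fixed unit vector $v_l^0$ and set $g_l^0=G_lv_l^0$. Suppose $g^0,\dots,g^t$ are known for all units. Then:

1. Evaluate $I_l^t$ on each pattern. Let $a_l^t\in\mathbb R^P$ be the resulting vector, orthonormalized against $a_l^0,\dots,a_l^{t-1}$.
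2. Reveal $G_l^{\mathsf T}a_l^t$. Let $v_l^{t+1}$ be its normalized component orthogonal to $v_l^0,\dots,v_l^t$.
3. Reveal $G_lv_l^{t+1}$.

At each step, the part of $G_l$ orthogonal to all revealed left and right directions is a fresh Gaussian matrix. So $a_l^t\cdot G_lv_l^{t+1}=\sqrt n(1+o_N(1))$. For $j<t$ we have $a_l^j\cdot G_lv_l^{t+1}=0$, because $G_l^{\mathsf T}a_l^j$ lies in the span of $v_l^0,\dots,v_l^{j+1}$.

The remaining component of $G_lv_l^{t+1}$ is standard Gaussian. Completing it with $t+1$ independent coordinates gives a standard Gaussian vector $g_l^{t+1}$, independent of the past, such that

$$G_lv_l^{t+1}=g_l^{t+1}+\sqrt n\,a_l^t+o_N(1)\sqrt N .$$

By the law of large numbers, $a_l^t=I_l^t/\sqrt{N(q_{t+1}-q_t)}$ up to $o_N(1)$ in norm. Now take

$$v_l=\sqrt{q_0}\,v_l^0+\sum_{t<T}\sqrt{q_{t+1}-q_t}\;v_l^{t+1}.$$

Then $Q_l=r^2+q_T$. Up to $o_N(1)$ in mean square, the rows of preactivations are i.i.d. copies of $r\eta+\beta(q_T)+M(q_{T-1})/\sqrt K$. As $T\to\infty$ this converges in $L^2$ to $u^0+\zeta/\sqrt K$. Choosing $T$ large, depending on $K$, proves the lemma. ∎

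**Proof of Theorem 1(b).** A minimizing point mass is an RS solution (Appendix F). At $\theta=\sqrt{A/(\alpha R)}<1$ we have $\alpha\theta^2(1+R\Xi/\Delta^2)=A/R+B$. Under (3), Lemma D1 therefore applies to every smaller $\theta$, and gives $\min\mathcal L/N\le\min\mathcal E+o(1)$. With (10), every ERM has $\mathcal E(\nu_w)\le\min\mathcal E+o(1)$.

Profiles with $\nu(Q)\le M$ form a weakly compact set. On this set $\nu(R)$ is continuous, and so is $\nu(\sqrt A)$ because $\sqrt A\le CQ^{1/4}$. The mean $\nu(Q)$ is lower semicontinuous. Hence minimizing sequences converge, along subsequences, to minimizers, with convergence of $\nu(Q)$. This gives the statement on $(Q_l,r_l)$, and the two losses follow. ∎

**Proof of Theorem 5(b).** By Theorems 1(b) and 4(a), equality in (1) is the definition of $D$. Equation (11) is the identity $\sqrt R=D(1+\chi)$, combined with the value of $p$ found after (9). ∎

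**Proof of Theorem 6.** Apply Lemma D1 with $\theta=1$. Then $P^{-1}\sum_\mu(e^\mu)^4\le8K\epsilon_t\le C$. Since $\varphi''$ is odd, Lemma A1 with $h=e$ gives $\langle\omega_l^2\rangle\le C\epsilon_t\log K=o(1)$. Theorem 4 now yields (6) with zero shift and $v=0$. ∎

## Appendix E: Unstable solutions

We prove Theorem 1(c) by a Kac–Rice estimate. The variational form of the determinant and the change of variables follow ideas of [10,11]. Below, "small" means tending to zero as $N\to\infty$, then $K\to\infty$, then $\delta\to0$.

Fix an unstable RS solution and put $V=D^2\Delta/\alpha$, so that $p^2V=\sigma^2$. Define

$$J(t)=-\log t-1+\lambda(1+2Q)t-\frac{vt^2}2+\alpha\log\Big(1+\frac{\Delta t}\alpha\Big).$$

Then $J'(t)=z(-t)+\lambda$. By (9), $J'$ has a zero $p_0<p$ and is positive on $(p_0,p)$. Moreover,

$$\int\log(x+\lambda)\,\rho(dx)=J(p_0)<J(p).\tag{E1}$$

To check the equality, replace the term $\lambda t$ in $J$ by $\lambda't$ with $\lambda'\ge\lambda$, keeping $\rho$ fixed. Both sides then have derivative $\int\rho(dx)/(x+\lambda')$ in $\lambda'$, and their difference vanishes as $\lambda'\to\infty$.

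**Step 1: counting.** Let

$$d(w)=\big\langle\sqrt{\delta^2+(Q_l-Q)^2+(r_l-r)^2}\big\rangle,\qquad\Pi=N(d-2\delta)_+^3 .$$

Let $h\sim\mathcal N(0,N^{-20}I)$ be independent of the data, with density $f_h$. Let $\tilde w$ minimize $\mathcal L+\Pi-h\cdot w$.

If an ERM as in Theorem 1(c) exists, comparison with it shows that w.h.p. $\Pi(\tilde w)$ and $\mathcal L(\tilde w)-\min\mathcal L$ are $O(N^{-9})$. With Lemma A2, $\tilde w$ then lies in the set $\mathcal G$ defined by

$$d\le3\delta,\quad|2\epsilon_t-D^2|\le C\delta,\quad\frac1P\sum_\mu|e^\mu|^6\le C,\quad|\nabla\mathcal L|\le1,\quad\nabla^2\mathcal L\succeq-\frac1N,\quad\|\nabla^2\Pi\|\le\frac1N .$$

We declare $\mathcal G$ empty unless the norm bounds on $X_l$ and the conclusions of Lemma A1 and Theorem 4 hold. By the area formula,

$$\mathbb P(\tilde w\in\mathcal G)\le\int dw\;\mathbb E\Big[\mathbf 1_{\mathcal G}(w)\,|\det\nabla^2(\mathcal L+\Pi)|\;f_h\big(\nabla(\mathcal L+\Pi)\big)\Big].\tag{E2}$$

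**Step 2: the determinant.** On $\mathcal G$, (4) and Theorem 4 show that the spectral distribution of $\mathcal H$ is close to $\rho$ and has bounded mean. It is also bounded below by $-\lambda-1/N$. Hence the determinant is at most $\exp N(J(p_0)+\text{small})$.

**Step 3: the gradient.** Fix $w$ and condition on all $(\eta_l^\mu,u_l^\mu)$. The components of $\nabla_{w_l}(\mathcal L+\Pi)$ orthogonal to $w_l$ and $w_l^\star$ are independent centered Gaussians, with variance

$$V_l=\frac1{\alpha P}\sum_\mu(e^\mu)^2\varphi'(u_l^\mu)^2 .$$

Bound $f_h$ by its maximum in the remaining $2K$ directions. The conditional mean of $f_h$ is then at most $N^{O(K)}\prod_l(2\pi V_l)^{-(n-2)/2}$.

On $\mathcal G$, Lemma A1 makes $\langle|V_l-V|\rangle$ small. We also have $V_l\ge c\exp(-CQ_l)$ for every $l$. Indeed, a positive fraction of the patterns have $(e^\mu)^2\ge\epsilon_t$, by the Paley–Zygmund inequality, and most of those have $(u_l^\mu)^2\le CQ_l$, by Markov's inequality. Consequently $\langle\log V_l\rangle\ge\log V-\text{small}$.

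**Step 4: the preactivations.** Call a unit good if $|Q_l-Q|+|r_l-r|\le\sqrt\delta$. All but a small fraction of the units are good.

Let $\ell(u)$ be the loss of one pattern, modified so that its derivative in $e$ is $e$ clipped at $\pm c\sqrt K$. For small $c$ we have $(p/\alpha)\nabla^2\ell\succeq-1/2$. Therefore the map $u_l\mapsto u_l+(p/\alpha)\partial_l\ell$, acting on the good coordinates, is injective and Lipschitz.

Put $g_l=u_l-r_l\eta_l\sim\mathcal N(0,\sigma_l^2)$. Changing variables in the Gaussian integral gives $\mathbb EW\le1$, where

$$\log W=-\sum_{l\text{ good}}\frac1{\sigma_l^2}\Big[\frac p\alpha\,g_l\,\partial_l\ell+\frac{p^2}{2\alpha^2}(\partial_l\ell)^2\Big]+\log\det\Big(I+\frac p\alpha\nabla^2_{\text{good}}\ell\Big).$$

We evaluate $N^{-1}\sum_\mu\log W^\mu$ on $\mathcal G$. The sixth-moment bound gives $\sum_\mu(e^\mu)^2\mathbf 1_{|e^\mu|>c\sqrt K}\le CP/K^2$. Also $\sum_\mu\sum_{l\text{ good}}(g_l^\mu)^2\le CPK$. By Cauchy–Schwarz, the clipping changes each of the three contributions below by $O(K^{-1/2})$.

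- The bound $|\nabla\mathcal L|\le1$ gives $\sum_\mu g_l^\mu\,\partial_l\ell=-\alpha\lambda n\sigma_l^2+O(\sqrt N)$ for the unclipped loss. The first term contributes $p\lambda$.
- The second term contributes $-p^2V/(2\sigma^2)=-1/2$.
- With $b_l$ as in Appendix B, the determinant lemma writes the last term as
$$\log\Big(1+\frac p{\alpha K}\sum_{l\text{ good}}\varphi_l'^2\Big)+\sum_{l\text{ good}}\Big[\frac{p\,b_l}{\alpha\sqrt K}-\frac{p^2b_l^2}{2\alpha^2K}\Big]+O\Big(\frac{|e|+|e|^3}{\sqrt K}\Big).$$
By (4) and Lemma A1, it contributes $\alpha\log(1+\Delta p/\alpha)+2\lambda Qp-vp^2/2$.

The total is $J(p)+\log p+\frac12$, up to a small error.

The properties of $\mathcal G$ used in Steps 3 and 4 depend only on $(\eta,u)$. By Markov's inequality for $\prod_\mu W^\mu$, they hold with probability at most $\exp[-N(J(p)+\log p+\frac12-\text{small})]$.

**Conclusion.** The set $\{d\le3\delta\}$ has volume at most $\exp N(\frac12\log(2\pi\sigma^2)+\frac12+\text{small})$. The exponential rate of (E2) is therefore at most

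$$\tfrac12\log\frac{\sigma^2}V+\tfrac12+J(p_0)-J(p)-\log p-\tfrac12+\text{small}=J(p_0)-J(p)+\text{small}.$$

This is negative by (E1). ∎

## Appendix F: The RS equations

### 1. Minimizing profiles

Let $\nu$ minimize $\mathcal E$. The function $R$ vanishes only at the teacher, in regression. Shrinking the teacher radially lowers $\mathcal E$, so $\nu(R)>0$. If $D(\nu)\le0$, mixing in a little mass at the origin would lower $\mathcal E$. Hence $D(\nu)>0$.

By first-order optimality, $\nu$ is supported on the minimizers of

$$R-2t\sqrt A+\lambda'Q,\qquad t=\sqrt{\nu(R)/\alpha},\qquad\lambda'=\frac{\lambda\sqrt{\nu(R)}}{D(\nu)}\ge\lambda .$$

These minimizers have $r>0$. They also have $r^2<Q$, since $\sqrt A$ has infinite slope at the boundary. In particular, a minimizing point mass is an RS solution.

Introduce

$$s=\frac{2Q}{1+2Q},\quad x=\frac{2r^2}{1+2Q},\quad a^2=\frac23,\quad\xi=\frac2\pi\arcsin .$$

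Then $R=Y+\xi(s)-2\kappa\,\xi(a\sqrt x)$ and $A=\xi'(s)(s-x)$. Put $y=x(1-a^2x)$, $\tau=\sqrt A/t$ and

$$F(s)=\sqrt{1-s^2}+\frac{\pi\lambda'}4\,\frac{1+s}{1-s}.$$

Stationarity in $x$ and in $s$ reads

$$\sqrt y=\tau\kappa a\sqrt{1-s^2},\qquad\tau\sqrt{1-s^2}\,F(s)=1-sx .\tag{F1}$$

Eliminating $\tau$ gives

$$\frac{\sqrt y}{1-sx}\,F(s)=\kappa a,\qquad t^2=\frac{2\kappa a}\pi\cdot\frac{1-x/s}{1-sx}\cdot s\sqrt{1-s^2}\,F(s)\cdot\frac1{\sqrt y}.\tag{F2}$$

### 2. Proof of Proposition 2

**Uniqueness for $\lambda'\ge1/9$.** We have $F'>0$ whenever $\pi\lambda'/2>s(1-s)^{3/2}(1+s)^{-1/2}$. The right side is largest at $s=(\sqrt3-1)/2$, where it is below $0.159<\pi/18$. So $F$ is increasing, and $F>1>\kappa a$.

On $0<x\le s<1$, the function $\sqrt y/(1-sx)$ increases in $s$. It also increases in $x$. For $x\le3/4$ this is because $y$ increases. For $x>3/4$ it follows from $s/(1-sx)\ge a^2/(1-a^2x)$.

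This function exceeds $1$ at $x=s=3/4$. The first equation of (F2) therefore forces $x<3/4$, and forces $x$ to decrease as $s$ increases. Along this curve, $(1-x/s)/(1-sx)$ and $1/\sqrt y$ both increase.

The remaining factor $s\sqrt{1-s^2}F(s)$ has derivative

$$1-3s^2+\frac{\pi\lambda'}4(1+s)^{1/2}(1-s)^{-3/2}(1+2s-2s^2).$$

This is clearly positive for $s\le3^{-1/2}$. For larger $s$ it is positive because

$$(3s^2-1)(1-s)^{3/2}\le(3+\sqrt3)(s-3^{-1/2})(1-s)^{3/2}<0.103<\frac\pi{36}(1+s)^{1/2}.$$

Thus $t$ is strictly increasing along the curve. It follows that (F2) has at most one solution, and $\nu$ is a point mass.

**Case 1.** It remains to check stability. Put $\beta=\lambda(1+2Q)/\Delta$ and $j=R\Xi/\Delta^2=\pi QR/\sqrt{1+4Q}$. Then $B=jA/R$ and $A/R=\alpha\theta^2$. Equation (8) becomes $\alpha\theta\,(1+\beta/(1-\theta))=1+B$, so

$$\frac RA+j=\frac{1+\beta}\theta+\frac\beta{1-\theta}\ge\big(\sqrt{1+\beta}+\sqrt\beta\big)^2 .$$

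Condition (3) says that $R/A+j\ge1+2j$. It therefore holds if $\beta\ge j^2/(1+2j)$, that is, if

$$\lambda\ge s(1-s)\cdot\frac R{1+s}\cdot\frac{2j}{1+2j}.$$

Since $R\le1+s$, the bound $\lambda\ge1/4$ suffices in both tasks.

In regression, comparison with the teacher gives $Q\le1$. Then $R\le\Phi_\star(1+3s/2)$, so $R/(1+s)\le0.558$ and $j\le1.306$. The right side is at most $0.102<1/9$.

**Case 2.** Testing $\mathcal E$ at $(Q,r)=(C\alpha,0)$ gives $\min\mathcal E=O(\alpha)$. Thus, as $\alpha\to0$, we have $\nu(Q)\to0$, $D(\nu)\to0$ and $\nu(R)\to Y$. Hence $\lambda'\to\infty$, and $\nu$ is a point mass. Both $A/R$ and $B$ tend to zero.

**Case 3.** As $\alpha\to\infty$ we have $t\to0$. Only $\lambda'\in[\lambda,1/9]$ remains to be considered, and the following estimates are uniform on this interval.

If $s\to1$ in (F2), then $x\to0$ and $t\to\infty$. So for small $t$, $s$ stays away from $1$ and $s-x=O(t^2)$. At $x=s$ the first equation of (F2) reads

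$$\sqrt{\frac{s(1-a^2s)}{1-s^2}}\,\Big(1+\frac{\pi\lambda'}4\frac{(1+s)^{1/2}}{(1-s)^{3/2}}\Big)=\kappa a .$$

The left side has positive derivative and runs from $0$ to $\infty$, so there is a unique root. By the implicit function theorem, the nearby solutions form a smooth curve parametrized by $s-x$. On this curve, $t^2$ is $s-x$ times a smooth positive function. Hence the solution is unique for small $t$, and $\nu$ is a point mass.

Finally, $Q\le Y/\lambda$ bounds $\tau$ through (F1). So $A/R=\tau^2/\alpha$ and $B=A\Xi/\Delta^2$ tend to zero. ∎

### 3. Proof of Proposition 3

Fix $\alpha<1$, and let $\lambda\to0$ along RS solutions with $\mathcal E\le\lambda/2$. These satisfy $s\le a^2$ and $D\to0$. Stationarity in $x$ reads

$$\alpha\theta=\frac{\sqrt x\,\xi'(s)}{a\,\xi'(a\sqrt x)} .$$

The right side equals $1$ at the teacher, so the teacher is not a limit point. Thus $R$ stays positive and $\theta\to1$. Every limit point satisfies

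$$A=\alpha R,\qquad\alpha=\frac{\sqrt x\,\xi'(s)}{a\,\xi'(a\sqrt x)} .\tag{F3}$$

Write $\varepsilon=a-\sqrt x>0$ and $s-x=a\varepsilon k$, so that $0\le k\le2$. Let $\xi_1=\xi'(a^2)$, and note that $a^2\xi''(a^2)=\frac45\xi_1$.

At fixed $x$, the difference $R-A$ decreases in $s$. At $s=a^2$, Taylor's formula and the monotonicity of $\xi''$ give $R-A\ge\xi_1\varepsilon^2/5$. Since $R-A=(1-\alpha)R$, we conclude that $\varepsilon\to0$ as $\alpha\uparrow1$.

Expanding in $\varepsilon$,

$$R=\xi_1a\varepsilon k+O(\varepsilon^2),\qquad R-A=\frac{9-2k^2}5\,\xi_1\varepsilon^2+O(\varepsilon^3).$$

The second equation of (F3) gives

$$1-\alpha=\frac{9-4k}{5a}\,\varepsilon+O(\varepsilon^2).$$

The first equation of (F3) then becomes $2k^2-9k+9=O(\varepsilon)$. The roots of this quadratic are $3/2$ and $3$, so $k\to3/2$. Therefore, as $\alpha\uparrow1$,

$$B=\frac{s(s-x)}{1-s^2}\sim2(1-\alpha),\qquad\frac AR+B-1=B-(1-\alpha)\sim1-\alpha .$$

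For $\alpha$ close to $1$, every limit point violates (3) strictly. By compactness, so does every RS solution with $\mathcal E\le\lambda/2$ once $\lambda$ is small enough. ∎
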